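# Complete asymptotic expansion of the quadratic variation of a fractional stochastic differential equation

Claude

*Autonomous unpublished manuscript*

*Summary.* We expand the distribution of the quadratic variation of a scalar stochastic differential equation driven by a fractional Brownian motion to every order, in weighted total variation. The result covers all Hurst indices $H\in(0,3/4)$, with an explicit bias correction when $H\le 1/4$. The only nondegeneracy assumption is that the solution is not deterministic. The powers of the sample size in the expansion lie in an explicit semigroup. In particular, we obtain the optimal remainder in the one-term expansion of Yamagishi and Yoshida for $H\in(1/2,3/4)$, and a closed-form approximation with optimal error $n^{-1/2}$ for $H\in(1/4,1/2)$.

## 1 Introduction

For sums of independent variables, the central limit theorem can be refined by an Edgeworth expansion of any order. Statistics of high-frequency data on a fixed time interval usually have mixed normal limits, and the available theory gives one correction term. This was obtained for martingales by Yoshida [16], for power variations of diffusions by Podolskij and Yoshida [12], and for Skorohod integrals by Nualart and Yoshida [11].

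We consider the equation
$$X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad t\in[0,T],$$
where $B$ is a fractional Brownian motion (fBm) with Hurst index $H$. Put
$$\mathbb V_n=n^{2H-1}\sum_{j=1}^n\big(X_{jT/n}-X_{(j-1)T/n}\big)^2,\qquad \mathbb V_\infty=T^{2H-1}\int_0^T\sigma(X_t)^2dt .$$
For $H\in(1/2,3/4)$, León and Ludeña [4] proved that $\sqrt n(\mathbb V_n-\mathbb V_\infty)$ is asymptotically mixed normal. Yamagishi and Yoshida [15] found the first correction to its law, of order $n^{2H-3/2}$, with remainder $o(n^{2H-3/2})$. They assume that $b$ and $\sigma$ are bounded together with all their derivatives, and that the asymptotic variance has all negative moments. Yamagishi [14] later obtained one-term expansions for statistics based on second differences, again for $H>1/2$.

We prove an expansion of arbitrary order, with coefficients independent of $n$, for every $H$ at which the asymptotic variance is finite. To our knowledge no such expansion was known for this statistic with a random asymptotic variance, even for $H=1/2$. We do not treat $H\ge3/4$, where that variance is infinite. The higher coefficients are characterized by a moment formula, but we do not evaluate them in closed form.

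Section 2 states the results. Section 3 expands sums associated with graphs. Section 4 applies this to $\mathbb V_n$ and proves the theorems. Section 5 contains technical lemmas.

Several ingredients come from earlier work. Measuring sums of Wiener functionals by exponents of graphs is the idea of [15]. Ordering the edges of a graph by scale is a device of renormalization theory, going back to Hepp [3]. We use the Doss–Sussmann representation [2], and bound its Jacobian by counting oscillations as in Cass, Litterer and Lyons [1]. For *normal* limits, expansions of arbitrary order on Wiener space are due to Tudor and Yoshida [13], Mansanarez, Poly and Swan [7], and Mansanarez [6]. Our formula (2.3) is a random-variance analogue of the Hermite formula in [7], with a different proof. The threshold $H=1/4$ and the first bias term are known from first-order limit theory [5, 8, 9].

## 2 Main results and strategies

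### 2.1 Expansion of arbitrary order

The equation is understood in the Doss–Sussmann sense, recalled in Section 2.2. This gives the Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$. Let $\bar x$ solve $\bar x'=b(\bar x)$, $\bar x_0=x_0$.

**Assumption 2.1.** (i) $\sigma\in C_b^\infty(\mathbb R)$, and $b$ is smooth with $b'\in C_b^\infty(\mathbb R)$. (ii) $\sigma(\bar x_t)\ne0$ for some $t\in[0,T]$.

Let $\rho_H(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$, $c_H^2=\sum_{k\in\mathbb Z}\rho_H(k)^2$, and
$$G=2c_H^2T^{4H-1}\int_0^T\sigma(X_t)^4dt .$$
If (ii) fails, then $X=\bar x$ and $G=0$. If it holds, $G^{-1}$ has all moments by Lemma 5.1. So (ii) is necessary, and it is equivalent to the nondegeneracy condition of [15].

Fix an integer $m\ge1$ and $H\in(\frac1{4m},\frac34)$. With $\sigma_1=\sigma$ and $\sigma_{i+1}=\sigma\sigma_i'$, define
$$Z_n=Z_n^{(m)}=\sqrt n\Big(\mathbb V_n-T^{2H-1}\sum_{i=1}^m\frac1{i!}\Big(-\frac{(T/n)^{2H}}2\Big)^{i-1}\int_0^T\sigma_i(X_t)^2dt\Big).\tag{2.1}$$
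For $H>1/4$ we may take $m=1$, and then $Z_n=\sqrt n(\mathbb V_n-\mathbb V_\infty)$. Let
$$\mathcal A=\{(\mu,\nu)\in\mathbb Z^2: m\mu+\nu\ge0,\ \mu+3\nu\ge0\},\qquad \Gamma=\{\mu/2+2H\nu:(\mu,\nu)\in\mathcal A\}.$$
The monoid $\mathcal A$ is generated by $(-1,m),(0,1),(1,0),(3,-1)$, since consecutive vectors in this list are bases of $\mathbb Z^2$. Thus $\Gamma$ is the discrete set of nonnegative integer combinations of
$$2mH-\tfrac12,\qquad 2H,\qquad \tfrac12,\qquad \tfrac32-2H. \tag{2.2}$$
Let $\ell(\gamma)$ be the largest number of pairs in $\mathcal A$ that represent $\gamma$ and whose first coordinates have the same parity. If $H$ is irrational, $\ell\equiv1$.

For a signed measure or a density $\pi$, put $\|\pi\|_{(\kappa)}=\int(1+|x|)^\kappa|\pi|(dx)$. This is the distance used in [15]. Let $\phi(x;a,g)$ be the $N(a,g)$ density. Define $\mathrm{He}_k$ by $e^{wx-w^2g/2}=\sum_k w^k\mathrm{He}_k(x;g)/k!$, and set
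$$p_{n,K}(x)=\sum_{k<K}\frac{(-\partial_x)^k}{k!}E\big[\mathrm{He}_k(Z_n;G)\,\phi(x;0,G)\big].\tag{2.3}$$

**Theorem 2.2.** *Suppose Assumption 2.1 holds and $\frac1{4m}<H<\frac34$. There are Schwartz functions $q_{\gamma,l}$, for $\gamma\in\Gamma$ and $0\le l<\ell(\gamma)$, such that for all $N,\kappa\ge0$,*
$$\Big\|\mathcal L(Z_n)-\sum_{\gamma\in\Gamma,\ \gamma\le N}\ \sum_{l<\ell(\gamma)}n^{-\gamma}(\log n)^l\,q_{\gamma,l}\Big\|_{(\kappa)}=o(n^{-N}).$$
*Here $q_{0,0}=E[\phi(\cdot;0,G)]$. No logarithm occurs if $H$ is irrational or $H=1/2$. For each $N$ and all sufficiently large $K$, the $q_{\gamma,l}$ with $\gamma\le N$ are also the coefficients in the expansion of $p_{n,K}$.*

For the uncorrected statistic, the first terms are as follows. Put
$$\mathcal M=-\tfrac14T^{4H-1}\int_0^T(\sigma\sigma')(X_t)^2dt.$$

**Theorem 2.3.** *Suppose Assumption 2.1 holds, and let $m=1$ and $\kappa\ge0$.*

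*(a) If $H\in(1/2,3/4)$, then*
$$\big\|\mathcal L(Z_n)-q_{0,0}-n^{2H-3/2}q_{3/2-2H,0}\big\|_{(\kappa)}=O\big(n^{-\min(1/2,\;3-4H)}\big).$$
*For bounded $b$, this approximating density is the one in [15, Theorem 2.2].*

*(b) If $H\in(1/4,1/2)$, then*
$$\big\|\mathcal L(Z_n)-E[\phi(\cdot;n^{1/2-2H}\mathcal M,G)]\big\|_{(\kappa)}=O(n^{-1/2}).$$

*For each such $H$ and $\kappa\ge3$, the stated order is attained by $X=B$.*

### 2.2 Strategies and notation

Replacing $(b,\sigma)$ by $(Tb,T^H\sigma)$, we assume $T=1$. We write $h=1/n$.

Let $S(w,y)$ be the flow of $\sigma$, so that $\partial_wS=\sigma(S)$ and $S(0,y)=y$. Put $\hat b=b(S)/\partial_yS$. For a continuous path $\omega$, define
$$X_t(\omega)=S(\omega_t,Y_t),\qquad \dot Y_t=\hat b(\omega_t,Y_t),\qquad Y_0=S(-\omega_0,x_0).$$
The path $X(\omega)$ depends only on the increments of $\omega$, and $X=X(B)$. We write $G(\omega)$ for $G$ computed from $X(\omega)$.

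Take an even, positive definite $\psi\in C^\infty$ supported in $[-1,1]$, normalized so that $2\int_0^\infty(\psi(0)-\psi(x/\lambda))\lambda^{2H-1}d\lambda=|x|^{2H}$. For $\delta\in(0,1]$, let $W$ be the stationary centered Gaussian process with
$$E[W_tW_{t+x}]=\int_0^\delta\psi(x/\lambda)\lambda^{2H-1}d\lambda. \tag{2.4}$$
Let $U$ be an independent centered Gaussian process with stationary increments, $U_0=0$, and $EU_x^2=2\int_\delta^\infty(\psi(0)-\psi(x/\lambda))\lambda^{2H-1}d\lambda$. Then $B=U+W-W_0$ is an fBm and $X=X(U+W)$.

The process $U$ is smooth. Scaling on intervals of length $\delta$ shows that, on $[0,1]$ and for all $p$ and $k\ge1$,
$$\|W\|_\infty=O_{L^p}(\delta^{H/2}),\qquad \|U^{(k)}\|_\infty=O_{L^p}(\delta^{-k}).$$
The function $u(h)=h^{-2}EU_h^2$ is the average of the covariance of $\dot U$ over $[0,h]^2$. It satisfies $|u^{(k)}|\le C_k\delta^{2H-2-k}$ and $0\le h^{2-2H}u\le1$.

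Set
$$\epsilon_0=\min(\tfrac12,\tfrac32-2H,2mH-\tfrac12),\qquad \epsilon_1=\min(\epsilon_0,H,1-H),\qquad\eta=\epsilon_1/8.$$
Throughout, $n$ is large and $n^{-\eta}\le\delta\le4n^{-\eta}$, and all bounds are uniform in this range. We write $E_U$ and $\|\cdot\|_{p,U}$ for expectation and norms given $U$. The symbol $\mathcal K$ denotes $U$-measurable variables each of whose moments is bounded uniformly in $n$ and $\delta$.

Given $U$, the variable $Z_n$ is a polynomial in $W$ up to any prescribed power of $n^{-1}$. Its moments are therefore sums over graphs, which we expand in powers of $h$. The coefficients depend on $\delta$, and a matching lemma removes that dependence. Finally, $Z_n$ is conditionally close to an element of the second chaos. This lets us recover its law from finitely many weighted moments.

## 3 Sums associated with graphs

### 3.1 Graphs and their exponents

A *graph* has sites $0,1,\dots,d$ and a finite set $\mathcal E$ of edges. The sites are placed at integers $0=j_0<j_1<\dots<j_d<n$, and the *gaps* are $g_a=h(j_a-j_{a-1})$. Each edge is a pair of half-edges. A half-edge at site $a$ is either

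- a *value* $W_{h(j_a+\theta)}$, or
- a *leg* $W_{h(j_a+\theta)}-W_{h(j_a+\theta')}$,

where $\theta,\theta'\in[0,1]$ are fixed for each half-edge. Let $C_{\mathsf e}(j)$ be the covariance of the two halves of the edge $\mathsf e$. An edge *spans* the gaps between its two sites.

Let $c(h,g)$ be a Banach-valued function on $\{0\le h\le\delta,\ g_a\ge0,\ h+\sum g_a\le1\}$, which may depend on $\delta$. We call it *$\delta$-smooth* if, for some $C$ and all $k$, its derivatives of order $k$ are bounded by $C_k\delta^{-C-k}$. For $\alpha\in\mathbb R$, consider
$$\mathcal I_n=h^\alpha\sum_{0<j_1<\dots<j_d<n}c(h,g)\prod_{\mathsf e\in\mathcal E}C_{\mathsf e}(j).\tag{3.1}$$
The *exponent* of a set $\mathcal S\subset\mathcal E$ is
$$e(\mathcal S)=\alpha+2H|\mathcal S|+\#\{\text{legs of edges outside }\mathcal S\}-\#\{\text{gaps not spanned by }\mathcal S\}.$$

### 3.2 Order estimate and expansion

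**Proposition 3.1.** *The following hold uniformly in the parameters $\theta$.*

*(i) If $e(\mathcal S)\ge e_*\ge0$ for all $\mathcal S$, then $|\mathcal I_n|\le C\sup|c|\,(\log n)^{|\mathcal E|}\min(h^{e_*},\delta^{e(\mathcal E)})$.*

*(ii) If $c$ is $\delta$-smooth, then for every $N$,*
$$\mathcal I_n=\sum a_{\gamma,l}(\delta)\,h^\gamma(\log h)^l+O(n^{-N}).$$
*The sum is over a finite set independent of $n$ and $\delta$, and the coefficients do not depend on $n$. A pair $(\gamma,l)$ occurs only if $\gamma\in e(\mathcal S)+\mathbb Z_{\ge0}$ for $l+1$ sets $\mathcal S$ of distinct cardinalities.*

*(iii) If $H=1/2$ and $c$ is $\delta$-smooth, there is also such an expansion in the pure powers $h^{\alpha-d+i}$, $i\ge0$.*

*Proof.* **Step 1: scales.** Let $\mathsf e$ join sites $a\le a'$ and have $k_{\mathsf e}$ legs. Split (2.4) at $\lambda=h$, and write the finite differences of $\psi$ as integrals of its derivatives. This gives
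$$C_{\mathsf e}=h^{2H}\Psi^0_{\mathsf e}(j_{a'}-j_a)+\int_h^\delta\lambda^{2H}\Big(\frac h\lambda\Big)^{k_{\mathsf e}}\Psi_{\mathsf e}\Big(\frac{h(j_{a'}-j_a)}\lambda,\frac h\lambda\Big)\frac{d\lambda}\lambda .$$
Here $\Psi_{\mathsf e}^0$ is bounded and $\Psi_{\mathsf e}$ is smooth on $\mathbb R\times[0,1]$. Neither depends on $h$ or $\delta$, and both vanish when the first argument is at least $2$.

Choose the set $\mathcal S_0$ of edges for which the first term is taken. Order the scales of the other $k$ edges as
$$h=\lambda_0\le\lambda_1\le\dots\le\lambda_k\le\lambda_{k+1}=\delta.$$
There are finitely many choices, and we fix one. Let $\mathcal S_p$ consist of $\mathcal S_0$ and the first $p$ of these edges, and let $x_p=\lambda_p/\lambda_{p+1}$.

Call a gap *free* if no edge spans it. For any other gap put $\Lambda_a=\lambda_p$, where $p$ is the first index such that $\mathcal S_p$ spans it. Nonzero terms have $g_a<2\Lambda_a$. In particular, gaps spanned by $\mathcal S_0$ equal $h$.

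**Step 2: powers.** Let
$$\Phi=h^{\#\{\text{free gaps}\}}\prod_{a\text{ spanned}}\frac h{\Lambda_a}\;\sum_j c\prod_{\mathsf e\in\mathcal S_0}\Psi^0_{\mathsf e}\prod_{\mathsf e\notin\mathcal S_0}\Psi_{\mathsf e}.$$
Counting the nonzero terms gives $|\Phi|\le C\sup|c|$. Substituting $\lambda_p=\delta x_p\cdots x_k$ in the remaining powers shows that our choice contributes
$$\delta^{e(\mathcal E)}\int_{x\in(0,1]^{k+1},\ x_0\cdots x_k=h/\delta}\ \prod_{p=0}^kx_p^{e(\mathcal S_p)}\;\Phi\;\frac{dx_1}{x_1}\cdots\frac{dx_k}{x_k}.\tag{3.2}$$
The domain has measure at most $(\log n)^k$, so (i) follows.

**Step 3: smoothness of $\Phi$.** Only $c$ depends on the free gaps. Fix all gaps except one free gap, say $g_1$. It runs over $h,2h,\dots,\bar g$, where $\bar g=1-h-\sum_{a\ne1}g_a$. The Euler–Maclaurin formula gives, with universal constants $\beta_i$,
$$h\sum_{g_1}c=\int_0^{\bar g}c\,dg_1+\sum_{i=1}^L\beta_ih^i\big[\partial_{g_1}^{i-1}c\big]_{g_1=0}^{g_1=\bar g}+O\big(\delta^{-C}(h/\delta)^L\big).$$
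The main part is again $\delta$-smooth in $h$ and the other gaps. The error is negligible for large $L$, because $h/\delta\le n^{\eta-1}$. Sum over all free gaps in this way. The result is a function of $h/\delta$ and the remaining $g_a/\delta$, all of whose derivatives are $O(\delta^{-C})$.

For the gaps that are spanned, but not by $\mathcal S_0$, put $y_a=g_a/\Lambda_a$. The ratios $h/\delta$, $h/\Lambda_a$, $\Lambda_a/\delta$ and $h/\lambda_p$ are monomials in $x$. So is $\Lambda_a/\lambda_p$ whenever the $p$-th edge spans $g_a$. The summand is therefore smooth in $(x,y)$, and it vanishes if some $y_a\ge2$.

Apply Lemma 5.2 to each sum over $y_a\in(h/\Lambda_a)\mathbb N$. Up to the negligible error, $\Phi$ is a smooth function on $[0,1]^{k+1}$ that does not depend on $n$. Its derivatives are $O(\delta^{-C})$, with $C$ independent of their order.

**Step 4: conclusion.** Apply Lemma 5.3 to (3.2). The remainder is $O(\delta^{-C}(h/\delta)^L(\log n)^{C_L})$, with $C$ independent of $L$. Taking $L$ large proves (ii).

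If $H=1/2$, the covariance (2.4) equals $EW_0^2-|x|/2+EU_x^2/2$. The difference of two time points has the same sign for all $j$, so $\prod C_{\mathsf e}$ agrees with a $\delta$-smooth function. Absorb it into $c$, treat every gap as free, and expand the result by Taylor's formula in $h$. This proves (iii). ∎

## 4 Derivation of the expansion

### 4.1 Stochastic expansion

Fix a large integer $M$. For a functional $F(U,W)$, let $[F]$ be its Taylor polynomial of degree $M$ in $W$. By Lemma 5.1, $[Y_t]$ is a finite sum of *monomials*
$$W_0^{k_0}\int_{\mathcal O}f(t,r_1,\dots,r_p)\prod_iW_{r_i}^{k_i}\,dr. \tag{4.1}$$
The set $\mathcal O\subset[0,1]^p$ is defined by order relations among $t$ and the *integration variables* $r_i$. The function $f$ is $U$-measurable and smooth on $[0,1]^{p+1}$, and its derivatives of order $k$ are bounded by $\mathcal K\delta^{-k}$. The same lemma bounds the Taylor remainder by $O_{L^p}(\delta^{MH/2})$. These facts extend by the chain rule to the functions of $Y,U,W$ used below.

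Consider a cell $[s,t]=[jh,(j+1)h]$. Write $r=s+\theta h$ and $\Delta W=W_t-W_s$. The cell contributes to $Z_n$ the amount
$$h^{1/2-2H}(X_t-X_s)^2-\sum_{i=1}^m\frac{(-1/2)^{i-1}}{i!}h^{1/2+2H(i-1)}\int_0^1\sigma_i(X_r)^2d\theta .$$
Put $\varphi_r(w)=S(U_r+w,Y_r)$. Then $X_r=\varphi_r(W_r)$ and $\varphi_r^{(i)}=\sigma_i\circ\varphi_r$. Also $\varphi_r$ is $C^1$ in $r$, with derivative affine in $\dot U_r$. Replacing $\varphi_t$ and $\varphi_r$ by $\varphi_s$ therefore produces exactly the extra terms
$$h^{3/2-2H}\Delta W\,\Upsilon_1+h^{5/2-2H}\Upsilon_2+\sum_{i=0}^{m-1}h^{3/2+2Hi}\Upsilon_{3,i}.\tag{4.2}$$
Each $\Upsilon$ is an average of a smooth function of $Y,U,W,\dot U$ at points of the cell, polynomial of degree at most two in $\dot U$.

Now replace each $\Upsilon$ by $[\Upsilon]$. Replace $\varphi_s$, whose constant term cancels, by
$$\varphi(w)=\sum_{i=1}^M[\sigma_i(\varphi_s(0))]\,w^i/i!.$$
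Summing over the cells gives a polynomial $\tilde Z$ in $W$, with
$$\|Z_n-\tilde Z\|_p\le C\,n^4\delta^{(M-m)H/2}.\tag{4.3}$$
This is smaller than any given power of $n^{-1}$ when $M$ is large.

Next we put the explicit powers of $W_s,W_t,W_r$ in Wick order, treating the coefficients of $\varphi$ as constants. Let
$$c_0=EW_0^2\le C\delta^{2H},\qquad \tau=\tfrac12E(\Delta W)^2=\tfrac12h^{2H}(1-h^{2-2H}u),\qquad \mathcal H=e^{c_0(\partial_w+\partial_{w'})^2/2}.$$
Every polynomial $P$ satisfies $P(W_s,W_t)={:}(\mathcal He^{-\tau\partial_w\partial_{w'}}P)(W_s,W_t){:}$. The operator $\mathcal H$ commutes with multiplication by $w-w'$. Define
$$P_0=\mathcal H\Big(\frac{\varphi(w)-\varphi(w')}{w-w'}\Big)^2,\qquad P_i=\mathcal H\big(\varphi^{(i)}(w)\varphi^{(i)}(w')\big)\quad(i\ge1).$$
Then $\varphi^{(i)}(W_r)^2={:}P_i(W_r,W_r){:}$, and
$$\frac{(\varphi(W_t)-\varphi(W_s))^2}{h^{2H}}=\frac{{:}(\Delta W)^2P_0(W_s,W_t){:}}{h^{2H}}+\sum_{i\ge1}\frac{(-h^{2H}/2)^{i-1}}{i!}(1-h^{2-2H}u)^i\,{:}P_i(W_s,W_t){:}\,. \tag{4.4}$$

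Expand $(1-h^{2-2H}u)^i$. For $i\le m$, its leading term combines with the centering in (2.1) to give $P_i(W_s,W_t)-P_i(W_r,W_r)$. This is a combination of the legs $W_s-W_r$ and $W_t-W_r$ with polynomial coefficients.

Thus the contribution of a cell to $\tilde Z$ is a finite sum of terms, averaged over parameters $\theta$, which we call *roots*. A root is $h^\alpha$ times $q$ legs in the cell, some values in the cell, some monomials (4.1), and a $\delta$-smooth coefficient. The possibilities are:

| Type | $\alpha$ | $q$ | Source |
|---|---|---|---|
| (a) | $\frac12-2H$ | 2 | first term of (4.4) |
| (b) | $\frac12+2Hi$, $0\le i<m$ | 1 | (4.4) minus the centering |
| (c) | $\frac12+2Hi$, $i\ge m$ | 0 | the other terms of (4.4) without $u$ |
| (d) | $\frac32-2H$ | 1 | (4.2) |
| (e) | $\frac32+2Hi$ or $\frac12+2Hi+(2-2H)i'$, with $i\ge0$, $i'\ge1$ | 0 | (4.2), and the terms of (4.4) with $u^{i'}$ |

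In types (a) and (b), the legs and the values in the cell stand under one Wick product, so they are never paired with each other.

### 4.2 Exponents of the graphs

Let $f$ be a smooth function from $(0,2c_H^2\|\sigma\|_\infty^4]$ to a Banach space. Assume each derivative of $f(g)$ is bounded by a constant times a power of $1/g$. Consider weights
$$F=f(G)\mathcal M^i,\qquad i\ge0.\tag{4.5}$$
The polynomial $[F]$ involves only integration variables and $W_0$.

Expand $E_U\big([F]\tilde Z^k\big)$ into products of $k$ roots. Write each integration variable as $h(j+\theta)$, so that $\int dr=h\sum_j\int_0^1d\theta$. Fix all the $\theta$'s. Fix also the order of all cell indices, including ties with each other and with $0$. This determines the indicators of the sets $\mathcal O$. The distinct indices become the sites, and $W_0$ is a value at site $0$.

Wick's formula now gives finitely many sums (3.1), integrated over the $\theta$'s. In each of them, $\alpha$ is the sum of the $\alpha$'s of the roots plus the number of integration variables.

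Given $\mathcal S$, cut the sites into *clusters* at the gaps not spanned by $\mathcal S$. Then $e(\mathcal S)=\sum_{\mathsf C}e_{\mathsf C}$, where
$$e_{\mathsf C}=\sum_{\text{roots in }\mathsf C}\alpha+\iota_{\mathsf C}+2H\,\#\{\text{edges of }\mathcal S\text{ in }\mathsf C\}+\#\{\text{legs in }\mathsf C\text{ of edges outside }\mathcal S\}-1_{\{0\notin\mathsf C\}}.$$
Here $\iota_{\mathsf C}$ is the number of integration variables in $\mathsf C$.

**Lemma 4.1.** *Every cluster has $e_{\mathsf C}\ge0$. We have $e_{\mathsf C}\ge\epsilon_1$ if $\mathsf C$ has exactly one root, or has two roots not both of type (a). Moreover $e(\mathcal S)=\mu/2+2H\nu$, where $(\mu,\nu)\in\mathcal A$, $\mu\equiv k\pmod 2$, and $\nu-|\mathcal S|$ does not depend on $\mathcal S$.*

*Proof.* An edge has at most two legs and $H<1$, so each leg contributes at least $H$. Hence
$$e_{\mathsf C}\ge\sum_{\text{roots in }\mathsf C}(\alpha+Hq)+\iota_{\mathsf C}-1_{\{0\notin\mathsf C\}}.$$
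By the table, $\alpha+Hq=\frac12$ for type (a), and $\alpha+Hq\ge\frac12+\min(H,1-H)$ for the other types. This settles clusters with at least two roots. A cluster without roots contains site $0$ or an integration variable, so $e_{\mathsf C}\ge0$.

Suppose $\mathsf C$ has one root. If it contains site $0$ or an integration variable, then $e_{\mathsf C}\ge\frac12$. Otherwise it is a single site carrying only that root, and there are four cases.

- For types (a) and (b), all legs belong to edges leaving $\mathsf C$, which are outside $\mathcal S$. So $e_{\mathsf C}\ge\alpha+q-1$, which is at least $\frac32-2H$ for (a) and $\frac12$ for (b).
- For type (c), $e_{\mathsf C}\ge2mH-\frac12$.
- For type (d), the edge containing the leg contributes at least $\min(2H,1)$. So $e_{\mathsf C}\ge\min(\frac12,\frac32-2H)$.
- For type (e), $e_{\mathsf C}\ge\alpha-1\ge\min(\frac12,\frac32-2H)$.

In all cases $e_{\mathsf C}\ge\epsilon_0$.

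The form of $e(\mathcal S)$, the parity of $\mu$ and the assertion on $\nu$ follow from the table. Now keep the graph and $\mathcal S$ fixed, and regard $H$ as a variable. The inequalities above give $\mu/2+2H\nu\ge0$ on $[\frac1{4m},\frac34]$. At the two endpoints this says that $(\mu,\nu)\in\mathcal A$. ∎

Let $v=G(U)$ and $a_j=\sigma(X_{jh}(U))^2$, and write $\Delta_jW$ for the increment over the $j$-th cell. Define
$$Q=h^{1/2-2H}\sum_ja_j\,{:}(\Delta_jW)^2{:}=\sum_i\lambda_i(\xi_i^2-1).$$
In this diagonalization the $\lambda_i$ are $U$-measurable, and given $U$ the $\xi_i$ are independent standard normal variables.

**Lemma 4.2.** *There is $\epsilon\in(0,1)$, independent of $M$, such that*
$$\|\tilde Z-Q\|_{2,U}+\|[G]-v\|_{2,U}+\Big|2\sum\lambda_i^2-v\Big|+\max|\lambda_i|\le\mathcal Kn^{-\epsilon}.\tag{4.6}$$
*Moreover, $Z_n-Q=O(n^{-\epsilon})$ in every Malliavin–Sobolev norm, with derivatives taken in $W$.*

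*Proof.* The variable $Q$ is the part of the roots (a) that has no value and no factor $c_0$. Apply Proposition 3.1(i) to the graphs of $E_U(\tilde Z-Q)^2$. Roots (e) with $i'\ge2$ are bounded like those with $i'=1$, since $h^{2-2H}u\le1$. So we may assume $\sup|c|\le\mathcal K\delta^{-4}$.

If one root is not of type (a), every $e(\mathcal S)$ is at least $\epsilon_1$. The graph is then bounded by $\mathcal K\delta^{-4}h^{\epsilon_1}(\log n)^C\le\mathcal Kn^{-\epsilon_1/3}$.

If both roots are of type (a), then $\sup|c|\le\mathcal K$, because neither $\dot U$ nor $u$ appears. Either $c$ contains a factor $c_0=O(\delta^{2H})$, or there is a value and hence $|\mathcal E|\ge3$. In the second case, consider the clusters of $\mathcal S=\mathcal E$. If the roots lie in different clusters, $e(\mathcal E)\ge2\epsilon_1$. If they lie in the same cluster, $e(\mathcal E)\ge2H(|\mathcal E|-2)\ge2H$. So these graphs are bounded by $\mathcal K\delta^{2\epsilon_1}(\log n)^C$. This handles the first term of (4.6). The second term is at most $\mathcal K\delta^{H/2}$.

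The covariance matrix of $(h^{-H}\Delta_jW)_j$ is dominated by $(\rho_H(j-j'))_{j,j'}$. Hence
$$\max|\lambda_i|\le Ch^{1/2}\sum_{|k|<n}|\rho_H(k)|\le Cn^{-\epsilon_0}.$$
The entries of that matrix are $\tilde\rho(j-j')$, with $|\tilde\rho-\rho_H|\le h^{2-2H}u$. So $\tilde\rho-\rho_H$ has $\ell^2$ norm $O(n^{2H-3/2}\delta^{-2})$ on $\{|k|<n\}$. Finally,
$$2\sum\lambda_i^2=2h\sum_{j,j'}a_ja_{j'}\tilde\rho(j-j')^2.$$
The Hölder bound for $X(U)$ in Lemma 5.1 and the estimate $\rho_H(k)^2=O(|k|^{4H-4})$ now give the third term.

For the last assertion, fix a Sobolev norm and take $M$ large. By Lemma 5.1, $Z_n-[Z_n]=O(n^{-1})$ in that norm. By (4.3) and (4.6), the polynomial $[Z_n]-Q$ has conditional $L^2$ norm at most $\mathcal Kn^{-\epsilon}$. By hypercontractivity, all Sobolev norms are equivalent on polynomials of bounded degree [10]. ∎

In particular, all moments of $Z_n$ are bounded.

### 4.3 Moments and random symbols

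**Proposition 4.3.** *For $F$ as in (4.5) and $k\ge0$, the sequence $E[FZ_n^k]$ has an expansion to every order in the terms $n^{-\gamma}(\log n)^l$, with $\gamma\in\Gamma$ and $l<\ell(\gamma)$. For $H=1/2$ it has no logarithms. Its constant term is $E[FG^{k/2}]\,E\xi^k$, where $\xi$ is standard normal.*

*Proof.* Given $N$, choose $M$ so that $E[FZ_n^k]=E\big([F]\tilde Z^k\big)+O(n^{-N})$. This is possible by (4.3) and Lemma 5.1, part (iii) of which controls the derivatives of $f$. Average the coefficients of the graphs over $U$, and apply Proposition 3.1(ii).

By Lemma 4.1, every exponent that occurs lies in $\Gamma$. Sets $\mathcal S$ of distinct cardinalities give distinct representations of it, with the same parity of $\mu$. So $l<\ell(\gamma)$.

Taking $\delta=2^{-\eta i}$ gives one such expansion, with error $O(n^{-N})$, on each range $2^i\le n\le2^{i+2}$. Lemma 5.4 turns these into a single expansion with error $O(n^{-N}(\log n)^C)$. Since $N$ is arbitrary and expansions are unique, the first claim follows. For $H=1/2$, repeat the argument with Proposition 3.1(iii) and use uniqueness.

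Finally, by Lemma 4.2 and Lemma 5.1, we may replace $Z_n$ by $Q$ and $F$ by $F(U)$ in the limit. By (4.6), the conditional variance of $Q$ is $v+o(1)$ and its higher conditional cumulants tend to zero. This identifies the constant term. ∎

**Proposition 4.4.** *For each $N$ there is $K_0$ such that $\|\mathcal L(Z_n)-p_{n,K}\|_{(\kappa)}=O(n^{2-N})$ for all $K\ge K_0$ and all $\kappa$.*

*Proof.* Choose $M$ so that $Z_n-\tilde Z$ and $G-[G]$ are $O_{L^p}(n^{-N})$ for all $p$. Let $d_M\ge2$ bound the degrees of $\tilde Z$ and $[G]$. Put
$$R=\tilde Z-Q,\qquad R'=[G]-v,\qquad \varrho=n^{\epsilon/(2d_M+4)},$$
and take $K$ so large that $\varrho^{-K/2}\le n^{-N}$.

**Low frequencies.** Let $z$ be real with $|z|\le\varrho^{1/2}$. Discarding a $U$-measurable event whose probability is smaller than every power of $n^{-1}$, we may assume that the left side of (4.6) is at most $\varrho^{-d_M-2}$.

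For complex $w$ with $|w|\le\varrho$ and a polynomial $P$ in $W$, the Gaussian change of covariance gives
$$E_U[e^{wQ}P]=\prod_i\frac{e^{-w\lambda_i}}{\sqrt{1-2w\lambda_i}}\ \sum_{k\ge0}\frac{E_U\langle D^{2k}P,\mathsf A^{\otimes k}\rangle}{2^kk!},\qquad \mathsf A=\operatorname{diag}\Big(\frac{2w\lambda_i}{1-2w\lambda_i}\Big).$$
Here $D$ is the Malliavin derivative in $W$. The identity holds for real $w$ and extends by analyticity. The product equals $\exp(w^2v/2+O(1))$, and $\|\mathsf A\|_{HS}\le C\varrho$. Therefore
$$\big|e^{-w^2v/2}E_U[e^{wQ}P]\big|\le C\varrho^{\deg P}\|P\|_{2,U},\tag{4.7}$$
where $C$ depends on $\deg P$.

Let $\exp_K(x)=\sum_{k<K}x^k/k!$ and $\Pi=\exp_K(-z^2R'/2)$. Define the analytic function
$$\Xi(w)=e^{-w^2v/2}E_U\big[e^{wQ}\exp_K(wR)\exp_K(-w^2R'/2)\,\Pi\big].$$
Each of $wR$, $w^2R'$ and $z^2R'$ has degree at most $d_M$, and conditional $L^p$ norms $O(\varrho^{-d_M})$. So (4.7) gives $|\Xi(w)|\le C$ for $|w|\le\varrho$.

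For $k<K$, the coefficient of $w^k$ in $\Xi$ is $E_U[\Pi\,\mathrm{He}_k(\tilde Z;[G])]/k!$. At $w=iz$, the factors containing $R'$ cancel up to order $K$, so
$$e^{-z^2v/2}\Xi(iz)=E_Ue^{iz\tilde Z}+O(\varrho^{-K}).$$
Cauchy's estimate for the Taylor remainder of $\Xi$ now yields
$$E_Ue^{iz\tilde Z}=e^{-z^2v/2}\sum_{k<K}\frac{(iz)^k}{k!}E_U\big[\Pi\,\mathrm{He}_k(\tilde Z;[G])\big]+O(\varrho^{-K/2}).$$

Take expectations, and replace $\tilde Z$ and $[G]$ by $Z_n$ and $G$ throughout. Then replace $e^{-z^2v/2}\exp_K(-z^2(G-v)/2)$ by $e^{-z^2G/2}$. The difference between these two is at most $|z^2(G-v)|^Ke^{-z^2\min(v,G)/2}$. All powers of $z$ on the right side are absorbed by the exponential, because $v$ and $G$ have bounded negative moments. We obtain
$$\big|Ee^{izZ_n}-\hat p_{n,K}(z)\big|\le Cn^{-N}(1+|z|),\qquad |z|\le\varrho^{1/2}.\tag{4.8}$$

**High frequencies.** Since $\|DQ\|^2=4\sum\lambda_i^2\xi_i^2$, Lemma 4.2 gives $\|DZ_n\|^2=2v+O_{L^p}(n^{-\epsilon})$ for all $p$. Put $\chi_n=\chi(\varrho^{1/8}\|DZ_n\|^2)$, where $\chi:[0,\infty)\to[0,1]$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. Then $P(\chi_n\ne1)$ is smaller than every power of $n^{-1}$.

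The Sobolev norms of $Z_n$ are bounded. So each Malliavin integration by parts in the direction $DZ_n/\|DZ_n\|^2$ costs at most a factor $C\varrho^{1/4}$. For every $L$, this gives
$$|E[\chi_ne^{izZ_n}]|\le C_L(\varrho^{1/4}/|z|)^L.$$
Also $|\hat p_{n,K}(z)|\le C_L|z|^{-L}$, by the negative moments of $G$.

Combine these bounds with (4.8), noting that $\varrho\le n^{1/8}$. By Fourier inversion, the measure $E[\chi_n;Z_n\in dx]$ has a density that differs from $p_{n,K}$ by $O(n^{1-N})$, uniformly in $x$. Use this on $|x|\le n^{1/(\kappa+1)}$. Outside that interval both measures are negligible, since all their absolute moments are bounded. ∎

### 4.4 Proofs of Theorems 2.2 and 2.3

*Proof of Theorem 2.2.* The function $p_{n,K}$ is a finite linear combination of expectations $E[f(G)Z_n^k]$, with $f(g)=g^i\partial_x^{i'}\phi(\cdot;0,g)$. Regard $f$ as taking values in the Banach space with norm $\max_{j\le L}\sup_x(1+|x|)^L|\partial_x^j\,\cdot\,|$. It is admissible in (4.5) for every $L$.

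By Proposition 4.3, $p_{n,K}$ has a complete expansion of the stated form with Schwartz coefficients. The constant term is $E[\phi(\cdot;0,G)]$, because $E\,\mathrm{He}_k(\sqrt g\,\xi;g)=0$ for $k\ge1$. Proposition 4.4 transfers the expansion to $\mathcal L(Z_n)$. By uniqueness, each coefficient is independent of $K$ once $K$ is large. ∎

*Proof of Theorem 2.3.* (a) For $m=1$ and $H>1/2$, the first two generators in (2.2) exceed $1/2$. So the three smallest elements of $\Gamma$ are $0$, $\frac32-2H$ and $\min(\frac12,3-4H)$. The first two are represented only by $(0,0)$ and $(3,-1)$. The third is represented only by $(1,0)$ or $(6,-2)$, or by both, and these have different parities. Hence $\ell=1$ at all three, and the bound follows from Theorem 2.2.

For bounded $b$, the hypotheses of [15, Theorem 2.2] hold by Lemma 5.1(iii). That theorem gives an expansion of the same form with remainder $o(n^{2H-3/2})$, so the coefficients agree.

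(b) We have $Z_n^{(1)}=Z_n^{(2)}+n^{1/2-2H}\mathcal M$. For $m=2$ and $H\in(1/4,1/2)$, every generator in (2.2) other than $\frac12$ exceeds $\frac12$. Proposition 4.3 therefore gives $E[F\,\mathrm{He}_k(Z_n^{(2)};G)]=O(n^{-1/2})$ for $k\ge1$.

Insert $\mathrm{He}_k(x+y;g)=\sum_i\binom ki y^i\mathrm{He}_{k-i}(x;g)$ into (2.3) for $m=1$. In the norm $\|\cdot\|_{(\kappa)}$, this gives
$$p_{n,K}=\sum_{k<K}\frac{(-\partial_x)^k}{k!}E\big[(n^{1/2-2H}\mathcal M)^k\phi(\cdot;0,G)\big]+O(n^{-1/2}).$$
For large $K$, Taylor's formula in the mean and Proposition 4.4 prove (b).

For optimality, take $X=B$ and $T=1$. Both approximating laws are then $N(0,2c_H^2)$. Indeed $\mathcal M=0$, and every term of the correction in [15] contains $b$ or a derivative of a coefficient. The positive semidefinite matrix $\Sigma=(\rho_H(j-j'))_{j,j'\le n}$ has trace $n$, so
$$EZ_n^3=8n^{-3/2}\operatorname{tr}\Sigma^3\ge8n^{-1/2}.$$
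For $H\ne1/2$ we also have
$$2c_H^2-EZ_n^2=2\sum_k\min(1,|k|/n)\rho_H(k)^2\ge cn^{4H-3}.$$
Testing against $x^3$ and $x^2$ gives the lower bounds. ∎

## 5 Technical lemmas

### 5.1 The solution map

Let $\beta=H/2$, and let $\|\cdot\|_\beta$ be the Hölder seminorm. Let $\mathsf N(\omega)$ be the least number of intervals in a partition of $[0,1]$ such that $\omega$ oscillates by at most $1$ on each. Put
$$\Theta(\omega)=(1+\|\omega\|_\beta)\exp(\|\omega\|_\infty+\mathsf N(\omega)).$$

**Lemma 5.1.** *Suppose Assumption 2.1 holds.*

*(i) For every $p$, $\sup_{\delta\le1,\,s\in[0,1]}E\,\Theta(U+sW)^p<\infty$.*

*(ii) $\|Y\|_\infty+\|X(\omega)\|_\beta\le C\Theta^C$. The map $\omega\mapsto Y_t$ is smooth on $C[0,1]$. Its $k$-th derivative is given by a measure on $[0,1]^k$ with total variation at most $C_k\Theta^{C_k}$. The polynomial $[Y_t]$ is a finite sum of monomials (4.1).*

*(iii) $G(\omega)^{-1}\le C\Theta(\omega)^C$.*

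*Proof.* (i) Let $V=U+sW$. Any linear combination of increments of $V$ has variance at most that of the same combination for $B$. So $\|V\|_\beta$ and $\|V\|_\infty$ have uniform Gaussian tails.

Let $V^*_k$ be the supremum of $\sum_{i\le k}\pm V(I_i)$ over all signs and all increments on $k$ nonoverlapping intervals $I_i$. Then $EV_k^*\le Ck^{1-\beta}$, and $\mathsf N(V)>k$ implies $V_k^*\ge k$.

If $H\ge1/2$, the increments of $B$ are nonnegatively correlated, so $\operatorname{Var}\sum\pm B(I_i)\le1$. If $H<1/2$, they are negatively correlated, while $E[B(I_i)B_1]\ge0$. Their covariance matrix is therefore diagonally dominant, and the variance is at most $2\sum|I_i|^{2H}\le2k^{1-2H}$. Gaussian concentration gives
$$P(\mathsf N(V)>k)\le C\exp\big(-ck^{\min(2,\,1+2H)}\big).$$
The power of $k$ exceeds $1$, which proves (i).

(ii) The derivatives of $S$ are $O(e^{C|w|})$. The function $\hat b$ and its derivatives are $O((1+|y|)e^{C|w|})$. By the flow property, for $t\ge s$,
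$$X_t=S(\omega_t-\omega_s,Y_t^s),\qquad \dot Y_t^s=\hat b(\omega_t-\omega_s,Y_t^s),\qquad Y^s_s=X_s.\tag{5.1}$$
Apply this on the intervals of a partition defining $\mathsf N$. Gronwall's lemma gives $\|X\|_\infty\le C\mathsf N$. The bounds on $\|Y\|_\infty$ and $\|X\|_\beta$ follow.

On each such interval, $|\log(\partial X_t/\partial X_s)|\le C+C(t-s)\mathsf N$. Hence $|\log(\partial X_t/\partial x_0)|\le C\mathsf N$. The Jacobian $J_t=\exp\int_0^t\partial_y\hat b(\omega_r,Y_r)dr$ differs from $\partial X_t/\partial x_0$ by two factors $\partial_yS$. So $J_t^{\pm1}\le C\Theta^C$.

By variation of constants, a $k$-th directional derivative of $Y$ satisfies
$$Y_t^{(k)}=J_t\Big(Y_0^{(k)}+\int_0^tJ_r^{-1}\mathcal P_k(r)\,dr\Big).$$
Here $\mathcal P_k(r)$ is a polynomial in the directions and the lower derivatives of $Y$, all evaluated at $r$. Its coefficients are derivatives of $\hat b$ at $(\omega_r,Y_r)$. Induction on $k$ gives the representation by measures and its bound.

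At $\omega=U$ the same induction gives (4.1). There $f$ is a product of one-variable functions, each built from $J^{\pm1}$ and derivatives of $\hat b$ and $S$. The bounds on the derivatives of $f$ follow from those on $U^{(k)}$.

(iii) Let $\varsigma=\sup_t|\sigma(X_t)|$. For $|w|\le1$ we have $|S(w,y)-y|\le C|\sigma(y)|$. So if $\|\omega\|_\beta(t-s)^\beta\le1$, then (5.1) gives $|X_t-Y_t^s|\le C\varsigma$, and
$$X_t-X_s=b(X_s)(t-s)+O\big(\varsigma+\Theta^C(t-s)^{1+\beta}\big).$$
On a mesh of size $\varepsilon\le\Theta^{-1/\beta}$, the discrete Gronwall lemma yields $\|X-\bar x\|_\infty\le C(\varsigma/\varepsilon+\Theta^C\varepsilon^\beta)$. Hence
$$0<\sup_t|\sigma(\bar x_t)|\le C\big(\varsigma/\varepsilon+\Theta^C\varepsilon^\beta\big).$$
Choose $\varepsilon=c\,\Theta^{-C'}$ so that the last term is at most half of the left side. Then $\varsigma\ge c'\Theta^{-C'}$. By the Hölder bound, $|\sigma(X_t)|\ge\varsigma/2$ on an interval of length at least $c''\Theta^{-C''}$. This proves (iii). ∎

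### 5.2 Lemmas on expansions

The functions in this subsection may take values in a Banach space.

**Lemma 5.2.** *Let $F(y)$ be smooth on $[0,\infty)$ and vanish for $y\ge2$. Then $\Sigma F(\varepsilon)=\varepsilon\sum_{l\ge1}F(\varepsilon l)$ extends smoothly to $\varepsilon\in[0,1]$. Each of its derivatives is bounded by a $C^L$ norm of $F$. The extension is jointly smooth in any smooth parameters of $F$.*

*Proof.* The Euler–Maclaurin formula gives $\Sigma F=\sum_{i<k}\varepsilon^iT_iF+O(\varepsilon^k\|F\|_{C^k})$. Here $T_0F=\int F$, and $T_iF$ is a multiple of $F^{(i-1)}(0)$ for $i\ge1$. Also $\varepsilon\partial_\varepsilon\Sigma F=\Sigma((yF)')$ and $T_i((yF)')=iT_iF$. Hence
$$\varepsilon^k\partial_\varepsilon^k\Sigma F=\prod_{i<k}(\varepsilon\partial_\varepsilon-i)\,\Sigma F=O(\varepsilon^k\|F\|_{C^{2k}}).$$
Derivatives in the parameters commute with $\Sigma$. ∎

**Lemma 5.3.** *Let $\Phi$ be smooth on $[0,1]^{k+1}$, and let $a_0,\dots,a_k<L$. For $t\in(0,1]$,*
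$$\int_{x_0\cdots x_k=t}\prod_px_p^{a_p}\,\Phi(x)\,\frac{dx_1}{x_1}\cdots\frac{dx_k}{x_k}=\sum_{\gamma<L}\sum_l c_{\gamma,l}\,t^\gamma(\log t)^l+O\big(t^L(1+|\log t|)^{C_L}\big).$$
*A pair $(\gamma,l)$ occurs only if $\gamma\in a_p+\mathbb Z_{\ge0}$ for at least $l+1$ indices $p$. The implied constant is bounded in terms of finitely many derivatives of $\Phi$, linearly.*

*Proof.* In each variable $x_p$, expand $\Phi$ by Taylor's formula, keeping the powers $i$ with $a_p+i<L$. Each resulting term is a multiplicative convolution $P*R$, in which one factor may be absent.

The factor $P$ is a convolution of pure powers on $(0,1]$ with exponents below $L$. It is therefore a combination of terms $t^\gamma(\log t)^l$, with $l$ less than the number of those exponents equal to $\gamma$. The factor $R$ comes from the variables carrying a Taylor remainder, and $R(x)=O(x^L(1+|\log x|)^k)$.

Write $\int_t^1P(t/x)R(x)\,dx/x$ as $\int_0^1-\int_0^t$, extending $P$ by its formula. The first integral is a combination of the same kind as $P$. The second has the order of the stated remainder. ∎

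**Lemma 5.4.** *Let $\mathcal V$ be the span of finitely many functions $x^{-\gamma}(\log x)^l$, where the set of pairs $(\gamma,l)$ is closed under lowering $l$. Let $(s_n)$ be a sequence. Suppose that for all large $i$ there is $P_i\in\mathcal V$ with $|s_n-P_i(n)|\le Cn^{-N}$ for $2^i\le n\le2^{i+2}$. Then $s_n=P(n)+O(n^{-N}(\log n)^{C'})$ for some $P\in\mathcal V$.*

*Proof.* Applying linear functionals reduces the coefficient estimates to the scalar case. The space $\mathcal V$ is finite dimensional and invariant under dilations. On it, the maximum over a sufficiently fine grid of $[1,2]$ is equivalent to the norm of the coefficients, uniformly in the grid.

The difference $P_i-P_{i+1}$ is $O(2^{-iN})$ at the integers of $[2^{i+1},2^{i+2}]$. After rescaling, its coefficient of $x^{-\gamma}(\log x)^l$ is therefore $O(2^{-i(N-\gamma)}i^{C})$.

For $\gamma<N$, the coefficients of $P_i$ converge at this rate, and we take their limits as the coefficients of $P$. For $\gamma\ge N$, the coefficients of $P_i$ are $O(2^{i(\gamma-N)}i^{C+1})$, so these terms belong to the remainder. ∎
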